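\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\bph}{\overline{\varphi}}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title{Counting the faces of the Linial arrangement and of truncated affine arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number of faces of each dimension of the Linial arrangement, whose hyperplanes are $\{x_i-x_j=1\}$ for $1\leq i<j\leq n$. The generating function satisfies an explicit equation involving a hyperbolic tangent. We also give explicit formulas for the Linial arrangements of types $B$, $C$ and $D$.
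More generally, we characterize the face generating function of every truncated affine arrangement of Postnikov and Stanley by a finite system of differential equations. This answers enumerative questions raised by Levear.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the enumeration of faces in deformations of Coxeter arrangements. For a finite set $S\subset\ZZ$, let $\mA_S^n$ be the arrangement in $\RR^n$ made of the hyperplanes
$$\{x_i-x_j=s\},\qquad 1\leq i<j\leq n,\quad s\in S.$$
The \emph{truncated affine arrangements} of Postnikov and Stanley~\cite{PS} correspond, up to symmetry, to the integer intervals $S=[c-m;m]$ with $0\leq c\leq m+1$. The parameter $c$ measures the asymmetry of $S$. One gets the $m$-Catalan arrangement for $c=0$, the $m$-Shi arrangement for $c=1$, and the extended Linial arrangement for $c=m+1$. The \emph{Linial arrangement} $\mA^n_{\{1\}}$ has $m=1$ and $c=2$.

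The regions of these arrangements are well understood. They were counted by Postnikov and Stanley~\cite{PS} and by Athanasiadis~\cite{Ath96,Ath99}, who also treated the other classical root systems, and they were put in bijection with trees by Bernardi~\cite{Ber18}. A description of the Linial regions for all root systems was recently given by Oh~\cite{Oh}.

For faces, the known counting results stop at $c=1$. The Catalan and Shi cases are due to Athanasiadis~\cite{Ath96}, Ehrenborg~\cite{Ehr} and Levear~\cite{Lev}, and the corresponding flats were counted by Nakashima and Tsujie~\cite{NT}. Levear pointed out that no formula was known for the number of faces of the Linial arrangement, and proposed the enumeration of the faces of all truncated affine arrangements as an open problem. Bernardi~\cite{Ber25} then found a bijection for the faces of \emph{strongly transitive} arrangements, and derived an equation for the face generating function when moreover $S=-S$. The Linial arrangement satisfies neither hypothesis, and the second one fails for every $c>0$.

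Here we count the faces for all $c>0$. For the Linial arrangement the answer is as follows. Let $F(x,u)$ be the generating function of faces, exponential in $n$, with $u$ marking the dimension, and let $L=\log F$. Then
\begin{equation}\label{eq:Linial}
(2L-ux)\Big(x+L-\Delta\tanh\frac\Delta2\Big)=u(1+u)\,x^2F,\quad\textrm{ where }\ \Delta^2=(x+L)^2+(1+u)\,x^2F.
\end{equation}
We get a similar equation whenever $c=2$, and explicit formulas for the Linial arrangements of types $B$, $C$ and $D$. For $c\geq 3$ we do not obtain a closed form. Instead, the generating function is characterized by $2^c-1$ explicit equations, which yield the face numbers in a number of arithmetic operations polynomial in $n$.

The proofs start from the finite field method of~\cite{Ath96} and from Mayer's cluster expansion, a tool already used for regions in~\cite{Ber18}. There are two further ingredients. The first is a change of variables which merges the index $i$ and the value of the coordinate $x_i$ into one real number with one of $c$ colors. The problem becomes that of counting the connected components of a translation invariant graph on colored points of a line. For the Linial arrangement this is the one-dimensional AB geometric graph~\cite{IY}, which also underlies the Widom--Rowlinson model~\cite{WR}. The second ingredient is a cancellation which occurs when one adds a rightmost point of each color. It turns this non-local counting problem into differential equations.

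Section~\ref{sec:background} contains notation and background. The main results are stated in Section~\ref{sec:main} and illustrated in Section~\ref{sec:exp}. The proofs are in Section~\ref{sec:proofA} for type $A$, and in Section~\ref{sec:proofBCD} for types $B$, $C$ and $D$.

\section{Notation and background}\label{sec:background}

We write $[a;b]$ for the set of integers $k$ such that $a\leq k\leq b$. A \emph{flat} of an arrangement $\mA$ in $\RR^n$ is a non-empty intersection of hyperplanes of $\mA$ (including $\RR^n$ itself). A \emph{face} of $\mA$ is a region of the restriction $\mA_M$ of $\mA$ to a flat $M$.

\begin{definition}
The \emph{face polynomial} of $\mA$ is $f_\mA(u)=\sum_k f_k u^k$, where $f_k$ is the number of faces of dimension $k$. The \emph{face generating function} of a finite set $S\subset \ZZ$ is
$$F_S(x,u)=\sum_{n\geq 0}f_{\mA_S^n}(u)\frac{x^n}{n!}.$$
\end{definition}

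All series are formal in $x$. For a series $F=1+O(x)$ we set $F^t=\exp(t\log F)$. Throughout the article we use the abbreviations
$$v=-u\qquad\textrm{ and }\qquad w=v-1=-(1+u).$$
Let $\chi$ denote the characteristic polynomial. We use the following form of the Whitney polynomial:
$$W_\mA(q)=\sum_{M\textrm{ flat of }\mA}v^{\dim M}\chi(\mA_M,q).$$
The next statement is Zaslavsky's theorem and the finite field method, applied to each restriction $\mA_M$.

\begin{prop}[\cite{Zas,Ath96}]\label{prop:ff}
One has $f_\mA(u)=W_\mA(-1)$. If $\mA$ is defined by equations with integer coefficients, then for every large enough prime $q$,
$$W_\mA(q)=\sum_{a\in\FF_q^n}v^{d(a)},$$
where $d(a)$ is the dimension of the intersection of the hyperplanes of $\mA$, reduced modulo $q$, which contain $a$.
\end{prop}

\section{Main results}\label{sec:main}

Fix integers $c\geq 1$ and $m\geq c-1$. Let $\ZZ_c=\ZZ/c\ZZ$, and let $\langle i\rangle\in[0;c-1]$ be the representative of $i\in \ZZ_c$. We consider vectors $z=(z_i)_{i\in\ZZ_c}\in\RR^c$, and write $\one=(1,\ldots,1)$ and $\partial_i=\partial/\partial z_i$.

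\begin{definition}
Let $K=\{z\in\RR^c\mid z_{i+1}\leq z_i+1\textrm{ for all }i\in\ZZ_c\}$. For a non-empty set $I\subseteq\ZZ_c$, let
$$K_I=\{z\in K\mid z_{i+1}=z_i+1\textrm{ for all }i\notin I\}.$$
For a non-empty set $J\subseteq \ZZ_c$, let $\pi_J:K\to K$ be the affine map given by $(\pi_Jz)_i=z_j+\langle i-j\rangle$, where $j$ is the element of $J$ minimizing $\langle i-j\rangle$.
\end{definition}

The polyhedron $K$ is the product of a simplex and the line $\RR\one$, and the sets $K_I$ are its faces. Every $z\in K$ satisfies $z_i\leq z_j+\langle i-j\rangle$ for all $i,j$, and consequently
\begin{equation}\label{eq:pi}
(\pi_Jz)_i=\min_{j\in J}\big(z_j+\langle i-j\rangle\big).
\end{equation}

\begin{thm}\label{thm:main}
The face generating function $F=F_{[c-m;m]}(x,u)$ is the unique series in $1+x\RR[u][[x]]$ with the following property. There exists a series $\Psi(z)\in 1+x\RR[u,z][[x]]$ such that $\Psi(z+t\one)=F^{-t}\,\Psi(z)$ and, for every non-empty set $I\subseteq\ZZ_c$ and every $z\in K_I$,
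\begin{equation}\label{eq:system}
\prod_{i\in I}\Big(1-\frac cx\,\partial_i\Big)\Psi(z)=(1+u)F^m\sum_{\emptyset\neq J\subseteq I}(-1)^{|J|-1}\,\Psi(\pi_Jz).
\end{equation}
For fixed $c$ and $m$, these equations give the face polynomial of $\mA^n_{[c-m;m]}$ in $n^{O(1)}$ arithmetic operations.
\end{thm}

The parameter $m$ appears in~\eqref{eq:system} only through $(1+u)F^m$. As a result, the extended Linial arrangements determine all the others.

\begin{cor}\label{cor:shift}
Let $S=[c-m;m]$ and $S'=[c-m-1;m+1]$. Then
$$F_{S'}(x,u)=F_S\big(x,\,(1+u)F_{S'}(x,u)-1\big).$$
\end{cor}

\begin{proof}
There is a unique series $H$ such that $H=F_S(x,(1+u)H-1)$. Substituting $(1+u)H-1$ for $u$ in a solution of~\eqref{eq:system} turns $F_S$ into $H$, and turns $(1+u)F_S^m$ into $(1+u)H^{m+1}$. Hence $H=F_{S'}$ by Theorem~\ref{thm:main}.
\end{proof}

For $c=2$ the system can be solved. The case $m=1$ of the next result is~\eqref{eq:Linial}.

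\begin{thm}\label{thm:c2}
Let $m\geq 1$ and $F=F_{[2-m;m]}(x,u)$. Let
$$L=\log F,\qquad G=(1+u)F^{m-1},\qquad \Delta^2=(x+L)^2+x^2FG.$$
Then
\begin{equation}\label{eq:c2}
(x+2L-xG)\Big(x+L-\Delta\tanh\frac\Delta2\Big)=x^2FG(G-1).
\end{equation}
Together with $F=1+ux+O(x^2)$, this equation determines $F$.
\end{thm}

Here and below only even functions of $\Delta$ occur, so no square root needs to be chosen.

The Linial arrangement of a root system $\Phi\subset\RR^n$ consists of the hyperplanes $\{a\in\RR^n\mid \alpha\cdot a=1\}$ for the positive roots $\alpha$. We take $D_n=\{\pm e_i\pm e_j\mid i\neq j\}$, $B_n=D_n\cup\{\pm e_i\}$ and $C_n=D_n\cup\{\pm2e_i\}$ for all $n\geq 0$. Let
$$F_B(x,u)=\sum_{n\geq 0}f_{B_n}(u)\frac{x^n}{2^nn!},$$
where $f_{B_n}$ is the face polynomial of the Linial arrangement of $B_n$. Define $F_C$ and $F_D$ in the same way.

Let $F,L,\Delta$ be as in~\eqref{eq:Linial}, and let
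\begin{equation}\label{eq:phi}
\ph(t)=\lambda\left(2(1+u)x\sqrt F\,\cosh\frac{Lt}2+(2L-ux)\frac{\cosh(\Delta t/2)}{\cosh(\Delta/2)}\right),
\end{equation}
where the Laurent series $\lambda=\lambda(x,u)$ is determined, up to a sign which will not matter, by
\begin{equation}\label{eq:norm}
L\,\ph(1)^2-\int_{-1}^1\Big(\frac{L^2}4\ph(t)^2+\ph'(t)^2\Big)dt=\frac uF\,\frac{\partial L}{\partial u}.
\end{equation}
Finally, let $\eta=(F-1)/L$ and $\bph=\int_0^1\ph(t)\,dt$. All the integrals here and in the next statement are integrals of sums of exponentials.

\begin{thm}\label{thm:BCD}
The face generating functions of the Linial arrangements of types $B$, $C$ and $D$ are
$$F_B=\sqrt F\,X_BY_D,\qquad F_C=\sqrt F\,X_DY_C,\qquad F_D=\sqrt F\,X_DY_D,$$
where
\begin{align*}
X_B&=\frac{L\,\ph(0)}{ux},\qquad\qquad X_D=\frac1u\Big((1+u)\sqrt F\,\big(\ph(1)-\hf L\bph\big)-\ph(0)\Big),\\
Y_C&=\frac1u\Big((1+u)\sqrt F\,\ph(0)-\big(1+(1+u)x\eta\big)\ph(1)+\hf\big(x+L+(1+u)xF\big)\bph\Big),
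\end{align*}
and $Y_D=Y_C+\frac{1+u}u\,Y$ with
\begin{align*}
Y={}&\big(1+(2+u)x\eta\big)\ph(1)-\sqrt F\,\ph(0)+\hf\big(x^2\eta-2x-L-(2+u)xF\big)\bph\\
&-\frac{2x^2\sqrt F}{L}\int_0^1\ph(t)\sinh\frac{Lt}2\,dt.
\end{align*}
\end{thm}

\section{Examples}\label{sec:exp}

\subsection{Shi arrangements}
For $c=1$ one has $\Psi(z)=F^{-z}\Psi(0)$, and~\eqref{eq:system} reduces to
$$F=\exp\big(x((1+u)F^m-1)\big).$$
This is a generating function form of the known count of faces of the $m$-Shi arrangement~\cite{Ath96,Ehr,Lev}.

\subsection{The Linial arrangement}
Expanding~\eqref{eq:Linial} gives the following numbers of $k$-dimensional faces of the Linial arrangement in $\RR^n$.
$$\begin{array}{c|ccccc}
 &k=1&k=2&k=3&k=4&k=5\\ \hline
n=2&1&2\\
n=3&3&9&7\\
n=4&10&51&76&36\\
n=5&40&305&740&720&246
\end{array}$$
The generating function $R(x)$ of regions is obtained by replacing $x$ by $x/u$ and letting $u\to\infty$. Then $\Delta^2$ becomes $L^2$, and~\eqref{eq:Linial} factors as $(2L-x(1+R))(2L+xR)=0$. We recover the equation $R^2=e^{x(1+R)}$ of~\cite{PS}.

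By a result of Chen, Fu, Liang and Wang~\cite{CFLW}, the faces whose recession cone has dimension $l$ have generating function $(1-1/F)^l$. So~\eqref{eq:Linial} also counts these faces, and in particular the relatively bounded ones. It counts the flats as well.

\begin{cor}
The one-dimensional flats of the Linial arrangements (that is, their vertices modulo $\RR\one$) have exponential generating function
$$V(x)=\frac x2\left(1+\frac1{1-\sqrt2\tanh(x/\sqrt2)}\right).$$
Their numbers $1,1,3,10,40,192,1078,\ldots$ are asymptotic to $n!\,\big(\sqrt2\log(1+\sqrt2)\big)^{-n}$. The generating function of all the flats, counted by dimension, is $e^{uV(x)}$.
\end{cor}

\begin{proof}
One-dimensional flats and one-dimensional faces coincide, so $L=uV+O(u^2)$. The coefficient of $u$ in~\eqref{eq:Linial} reads $(2V-x)\big(x-\sqrt2\,x\tanh(x/\sqrt2)\big)=x^2$. The poles of $V$ form the set $\rho+\sqrt2\,\pi i\,\ZZ$, where $\rho=\sqrt2\log(1+\sqrt2)$, and $V(x)\sim(1-x/\rho)^{-1}$ near $\rho$. Lastly, a flat of dimension $k$ amounts to a partition of $[1;n]$ into $k$ blocks together with a one-dimensional flat for each block.
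\end{proof}

\subsection{The other classical types}
Theorem~\ref{thm:BCD} gives $f_{D_2}=(2u+1)^2$, $f_{B_2}=f_{C_2}=10u^2+13u+4$, and
\begin{align*}
f_{B_3}&=88u^3+190u^2+127u+24,\\
f_{C_3}&=88u^3+190u^2+126u+23,\\
f_{D_3}&=36u^3+76u^2+51u+10.
\end{align*}
The last polynomial matches the row $n=4$ above, as it must since $D_3\simeq A_3$. The Linial arrangements of $B_n$ and $C_n$ have the same characteristic polynomial~\cite{Ath99}, but we see that their face numbers differ.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:c2}}\label{sec:proofA}

In this section $S=[c-m;m]$, $F=F_S$ and $L=\log F$. We first express $F$ in terms of colored points on a line. We then obtain~\eqref{eq:system} by moving the right boundary of the domain containing these points.

\subsection{Colored points}
Let $\Omega=\RR\times\ZZ_c$, with Lebesgue measure on each line. A point $(y,i)$ has \emph{abscissa} $y$ and \emph{color} $i$. For $i\in\ZZ_c$, let $g(i)=m-\langle m-i\rangle$. This is the smallest representative of $i$ which is at least $m-c+1$, and $g(i)\geq\langle i\rangle\geq 0$. We set
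$$(y,i)\prec(y',j)\quad\textrm{ if }\quad y'-y>g(j-i).$$
Since $g(i)+g(j)\geq g(i+j)$, this is a strict partial order. (This reflects the fact that $\mA_S^n$ is transitive in the sense of~\cite{Ber18}.) The order is preserved by translations and by cyclic shifts of the colors, and is reversed by the reflection $(y,i)\mapsto(-y,-i)$.

Two points are \emph{adjacent} if they are incomparable. A \emph{configuration} is a finite set $\omega\subset\Omega$, and $k(\omega)$ is the number of connected components of its adjacency graph. We write $\omega\prec\omega'$ if $P\prec P'$ for all $P\in\omega$ and $P'\in\omega'$.

The components of a configuration are totally ordered by $\prec$. Indeed, a point which is comparable to two adjacent points is, by transitivity, smaller than both or larger than both.

We identify $\ZZ\times[0,1)$ with $\Omega$ through the bijection
\begin{equation}\label{eq:change}
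(a,t)\mapsto(a+ct,\ a\bmod c),
\end{equation}
which multiplies measures by $c$.

\begin{lemma}\label{lem:adj}
If $t<t'<t+1$, then $(a,t)$ and $(a',t')$ are adjacent if and only if $a-a'\in S$.
\end{lemma}

\begin{proof}
Let $s=a-a'$ and $\epsilon=c(t'-t)\in(0,c)$. We have $(a',t')\prec(a,t)$ if and only if $s-\epsilon>g(s)$. As $s-g(s)$ is a multiple of $c$, this means $s\geq g(s)+c$, that is, $s>m$. Likewise, $(a,t)\prec(a',t')$ if and only if $-s+\epsilon>g(-s)$. This means $-s\geq g(-s)$, that is, $s<c-m$.
\end{proof}

Let $\xi=x/c$. For a bounded measurable set $\Lambda\subset\Omega$ and a function $f$ of configurations, we write
$$\int_\Lambda f(\omega)\,d\omega=\sum_{n\geq0}\frac{\xi^n}{n!}\int_{\Lambda^n}f(\{P_1,\ldots,P_n\})\,dP_1\cdots dP_n,\qquad Z(\Lambda)=\int_\Lambda v^{k(\omega)}d\omega.$$
We recall the formal Mayer expansion~\cite[Chapter 4]{Rue}. Define $U$ by $U(\emptyset)=0$ and $v^{k(\omega)}=\sum_\Pi\prod_{B\in\Pi}U(B)$, where $\Pi$ runs over the set partitions of $\omega$. The exponential formula gives
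\begin{equation}\label{eq:Mayer}
\log Z(\Lambda)=\int_\Lambda U(\omega)\,d\omega.
\end{equation}
The value $U(\omega)$ depends only on the adjacency graph. Since $v^{k(\omega)}$ is multiplicative over components, an induction shows that $U(\omega)=0$ unless $\omega$ is connected. In that case its abscissas lie in an interval of length $m(|\omega|-1)$.

Let $\int^\circ$ be defined like $\int_\Omega$, but with $n\geq1$ and with the abscissa of $P_1$ fixed at $0$. For $z\in\RR^c$ we define
\begin{equation}\label{eq:Psi}
\Psi(z)=\exp\int^\circ U(\omega)\min_{(y,i)\in\omega}(z_i-y)\,d\omega.
\end{equation}
This series is invariant under cyclic shifts of the coordinates of $z$. For $z',z\in\RR^c$, let
$$\Lambda(z',z)=\{(y,i)\in\Omega\mid z'_i<y<z_i\}.$$
We say that an identity holds \emph{for distant boundaries} if, for every $n$, it holds modulo $x^{n+1}$ as soon as $\min_i z_i-\max_i z'_i$ is large enough.

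\begin{lemma}\label{lem:Psi}
The following properties hold.
\begin{enumerate}
\item[(a)] $\int^\circ U(\omega)\,d\omega=-L$. Hence $\Psi(z+t\one)=F^{-t}\Psi(z)$.
\item[(b)] For distant boundaries, $Z(\Lambda(z',z))=\Psi(z^*)\Psi(z)$, where $z^*_i=-z'_{-i}$.
\item[(c)] On $K$, the coefficient of $x^n$ in $\Psi(z)$ is a polynomial in $z$ of degree at most $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $q$ be a large prime. For $a\in\FF_q^n$, the number $d(a)$ of Proposition~\ref{prop:ff} is the number of components of the graph on $[1;n]$ with an edge $\{i,j\}$ whenever $i<j$ and $a_i-a_j\in S$ modulo $q$. The sum over $a$ is unchanged if the usual order on $[1;n]$ is replaced by another total order. So we can replace the condition $i<j$ by $t_i<t_j$, and integrate over $t\in[0,1)^n$.

By Lemma~\ref{lem:adj}, the series $\sum_nW_{\mA_S^n}(q)x^n/n!$ is then, up to any given order, the analogue of $Z$ for the quotient $\FF_q\times[0,1)$ of $\Omega$. Formula~\eqref{eq:Mayer} holds in this quotient. For $q$ large, a connected configuration of bounded size lifts uniquely to a configuration of $\Omega$ with the same graph, once a lift of $P_1$ is chosen. The quotient has measure $qc$. Therefore
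$$\sum_{n\geq 0}W_{\mA_S^n}(q)\frac{x^n}{n!}=\exp\Big(q\int^\circ U(\omega)\,d\omega\Big).$$
Each coefficient is polynomial in $q$ on both sides, so we may set $q=-1$. (That the left-hand side is a $q$-th power is also shown in~\cite{CFLW}.)

(b) The real numbers $t$ such that the translate of $\omega$ by $t$ lies in $\Lambda(z',z)$ form an interval. If $\omega$ is connected of bounded size and the boundaries are distant, its length is
$$\min_{(y,i)\in\omega}(z_i-y)+\min_{(y,i)\in\omega}(y-z'_i).$$
Insert this in~\eqref{eq:Mayer}, and apply the reflection to the second term.

(c) Write $z_i=i+c\theta_i$ for $i\in[0;c-1]$. Then $K$ is defined by $\theta_0\geq\cdots\geq\theta_{c-1}\geq\theta_0-1$. By (a) we can assume $\theta_{c-1}=0$. Take $z'_i=i-c\ell$ for a large integer $\ell$, and consider $n$ points $(a_j,t_j)$. Their adjacency graph, and whether they lie in $\Lambda(z',z)$, depend only on the integers $a_j$ and on the relative order of the numbers $t_j$ and $\theta_i$. Each relative order has a volume of the form $\prod_i(\theta_{i-1}-\theta_i)^{n_i}/n_i!$, where $\theta_{-1}=1$ and $\sum n_i=n$. The claim now follows from (b).
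\end{proof}

\subsection{Adding boundary points}
For $z\in K$, let $R_i=(z_i,i)$ and $R_J=\{R_j\mid j\in J\}$. The next lemma is the cancellation announced in the introduction. We write $[\mathcal P]$ for the indicator of a statement $\mathcal P$.

\begin{lemma}\label{lem:key}
Let $I\subseteq\ZZ_c$ be non-empty and let $z\in K_I$. Let $\omega$ be a configuration such that $y<z_e$ for all $(y,e)\in\omega$. Then
$$\sum_{J\subseteq I}(-1)^{|J|}\,v^{k(\omega\cup R_J)}=w\,v^{k(\omega)}\sum_{\emptyset\neq J\subseteq I}(-1)^{|J|}\,[\omega\prec R_J].$$
\end{lemma}

\begin{proof}
Since $z_j-z_i\leq\langle j-i\rangle\leq g(j-i)$, the points $R_i$ are pairwise adjacent, and none of them is smaller than a point of $\omega$. Let $C_1\prec\cdots\prec C_k$ be the components of $\omega$. Let $k_j\in[0;k]$ be maximal such that $C_1\cup\cdots\cup C_{k_j}\prec R_j$. If $k_j<k$, then $C_{k_j+1}$ has a point which is not smaller than $R_j$. By transitivity, so does every later component. Thus $R_j$ has a neighbor in $C_l$ exactly when $l>k_j$, and
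$$k(\omega\cup R_J)=1+\min_{j\in J}k_j\qquad\textrm{ for }J\neq\emptyset.$$
Let $k_J$ be the minimum of $k-1$ and of the numbers $k_j$ for $j\in J$. For all $J$, including the empty set, we get
$$v^{k(\omega\cup R_J)}=v^{1+k_J}+w\,v^k\,[J\neq\emptyset\textrm{ and }\omega\prec R_J].$$
It now suffices to find $i\in I$ such that $k_i\geq k-1$. Indeed, adding $i$ to $J$ or removing it then preserves $k_J$, so the terms $(-1)^{|J|}v^{1+k_J}$ cancel in pairs.

If $k=0$, any $i\in I$ will do. Otherwise, pick $(y,e)\in C_k$, and let $d\geq0$ be minimal such that $i=e+d$ is in $I$. Since $z\in K_I$, we have $z_i=z_e+d>y+d$. Every point $(y',e')$ of $C_1\cup\cdots\cup C_{k-1}$ is smaller than $(y,e)$. Hence
$$z_i-y'>g(e-e')+d\geq g(i-e'),$$
where the last inequality holds by the minimality of $g(i-e')$. So $(y',e')\prec R_i$, and $k_i\geq k-1$.
\end{proof}

Let $\partial_J=\prod_{j\in J}\partial_j$. Uniqueness will come from the following fact.

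\begin{lemma}\label{lem:unique}
If a polynomial $P(z)$ satisfies $\partial_IP=0$ on $K_I$ for every non-empty set $I\subseteq \ZZ_c$, then $P$ is constant.
\end{lemma}

\begin{proof}
We show by decreasing induction on $|I|\geq1$ that $\partial_IP$ vanishes identically. By the induction hypothesis, $\partial_IP$ depends only on the coordinates $(z_i)_{i\in I}$. It vanishes on $K_I$, and the projection of $K_I$ on these coordinates has non-empty interior. Hence $\partial_IP=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Psi$ be given by~\eqref{eq:Psi} on $K$. Let $z\in K$ and $\Lambda=\Lambda(z',z)$, with distant boundaries. We have
\begin{equation}\label{eq:derivative}
\partial_JZ(\Lambda)=\xi^{|J|}\int_\Lambda v^{k(\omega\cup R_J)}d\omega.
\end{equation}
Indeed, the right-hand side is continuous on $K$ by dominated convergence, since the points $R_j$ remain pairwise adjacent. So the identity holds in the interior of $K$ by the fundamental theorem of calculus, and it extends to $K$ by Lemma~\ref{lem:Psi}(c).

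A point $(y,e)$ is smaller than all the points of $R_J$ if and only if $y<z^J_e$, where by~\eqref{eq:pi}
$$z^J_e=\min_{j\in J}\big(z_j-g(j-e)\big)=(\pi_Jz)_{e+m}-m.$$
Note that $z^J_e\leq z_e$, so the integral of $v^{k(\omega)}[\omega\prec R_J]$ over $\Lambda$ is $Z(\Lambda(z',z^J))$. By cyclic invariance and Lemma~\ref{lem:Psi}(a), we have $\Psi(z^J)=F^m\Psi(\pi_Jz)$. We now integrate the identity of Lemma~\ref{lem:key} over $\Lambda$ and divide by $\Psi(z^*)$. This gives~\eqref{eq:system}.

Consider now any solution $(F,\Psi)$. Dividing by $\Psi(0)$, we can assume $\Psi(0)=1$, so that $F=\Psi(-\one)$. Write $\Psi=\sum_n\Psi_nx^n$. Multiply~\eqref{eq:system} by $(-x/c)^{|I|}$ and extract the coefficient of $x^n$. This expresses the restriction of $\partial_I\Psi_n$ to $K_I$ in terms of $\Psi_0,\ldots,\Psi_{n-1}$. By Lemma~\ref{lem:unique}, these restrictions and the value $\Psi_n(0)$ determine $\Psi_n$. So the solution is unique.

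Finally, $\Psi_n$ has degree at most $n$ in $u$ and in $z$. Hence it is found from the previous coefficients by solving a linear system of size $n^{O(1)}$.
\end{proof}

\subsection{The case of two colors}
\begin{proof}[Proof of Theorem~\ref{thm:c2}]
For $c=2$, the set $K$ is the strip of points $z=(r,s)$ with $|r-s|\leq1$. By Lemma~\ref{lem:Psi}(a) and cyclic invariance, the series~\eqref{eq:Psi} has the form
\begin{equation}\label{eq:defphi}
\Psi(r,s)=F^{-(r+s)/2}\ph(r-s),
\end{equation}
where $\ph$ is even. We have $\pi_{\{0\}}z=(r,r+1)$, $\pi_{\{1\}}z=(s+1,s)$ and $\pi_{\ZZ_2}z=z$. For $I=\ZZ_2$ and $I=\{0\}$ respectively, Equation~\eqref{eq:system} becomes
\begin{align}
4\ph''(t)&=\Delta^2\ph(t)-2x^2G\sqrt F\,\ph(1)\cosh(Lt/2),\label{eq:ode}\\
2\ph'(1)&=(x+L-xG)\,\ph(1).\label{eq:bc}
\end{align}
We have $\Delta^2-L^2=x(x+2L+xFG)\neq0$. Let $\lambda=\ph(1)/(x+2L+xFG)$, which is non-zero. Then $\ph(t)-2\lambda xG\sqrt F\cosh(Lt/2)$ is an even solution of $4y''=\Delta^2y$, hence a multiple of $\cosh(\Delta t/2)$. Evaluating at $t=1$ and using $2\sqrt F\cosh(L/2)=F+1$, we get
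\begin{equation}\label{eq:phi-general}
\ph(t)=\lambda\left(2xG\sqrt F\cosh\frac{Lt}2+(x+2L-xG)\frac{\cosh(\Delta t/2)}{\cosh(\Delta/2)}\right).
\end{equation}
Substituting in~\eqref{eq:bc} gives
$$xLG(F-1)+(x+2L-xG)\,\Delta\tanh\frac\Delta2=(x+L-xG)(x+2L+xFG),$$
which rearranges to~\eqref{eq:c2}.

For uniqueness, set $L=x\ell$ and divide~\eqref{eq:c2} by $x^2$. At $x=0$ the equation reads $(\ell-u)(2\ell+u+2)=0$. The root $\ell=u$ is simple, so it extends to a unique solution in $\RR(u)[[x]]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:BCD}}\label{sec:proofBCD}

In this section $m=1$, $c=2$ and $\xi=x/2$. We call the colors $0$ and $1$ \emph{red} and \emph{blue}. Two distinct points are adjacent if and only if they have different colors and are at distance at most $1$. We ignore sets of configurations of measure zero.

Let $\ph$ be defined by~\eqref{eq:Psi} and~\eqref{eq:defphi}. It has the form~\eqref{eq:phi} by~\eqref{eq:phi-general}. For $|r-s|\leq1$ and a distant right boundary $z$, we write
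$$\langle f\rangle_{r,s}=\frac1{\Psi(z)}\int_{\Lambda((r,s),z)}f(\omega)\,d\omega.$$
By Lemma~\ref{lem:Psi}(b),
$$N(r,s):=\langle v^{k(\omega)}\rangle_{r,s}=F^{(r+s)/2}\ph(r-s).$$
From now on $\partial_1$ and $\partial_2$ are the derivatives in the first and second argument, and $\nabla_i=1+\partial_i/\xi$. By the mirror image of~\eqref{eq:derivative}, the operator $-\partial_1/\xi$ adds a red point at $r$, and $-\partial_2/\xi$ adds a blue point at $s$.

\subsection{Two preliminary computations}
\begin{lemma}
The series $\ph$ satisfies~\eqref{eq:norm}.
\end{lemma}

\begin{proof}
Let $Z=Z((0,\ell)\times\ZZ_2)$, which equals $\ph(0)^2F^{-\ell}$ for distant boundaries. The number $k(\omega)$ counts the decompositions $\omega=\omega_1\sqcup\omega_2$ with $\omega_1\neq\emptyset$ and $\omega_1\prec\omega_2$. Hence $u\,\partial Z/\partial u$ is the integral of $v^{k(\omega_1)}v^{k(\omega_2)}$ over such pairs.

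Let $(r,s)$ be the smallest point of $K$ such that $r$ and $s$ are upper bounds for the red and the blue abscissas of $\omega_1$ respectively. The condition $\omega_1\prec\omega_2$ says that the red points of $\omega_2$ lie beyond $s+1$ and its blue points lie beyond $r+1$.

Suppose that $r$ is distant from $0$ and $\ell$. Then the integral over $\omega_2$ is $N(s+1,r+1)\Psi(\ell,\ell)$. Under the weight $v^{k(\omega_1)}$, the point $(r,s)$ has density $\ph(0)\,\partial_1\partial_2\Psi(r,s)\,dr\,ds$ in the interior of $K$. It has density $\ph(0)\,\partial_1\Psi(r,r-1)\,dr$ on the line $s=r-1$, and symmetrically on the line $r=s-1$.

After division by $Z$, the remaining values of $r$ contribute a bounded amount to each coefficient as $\ell\to\infty$. Comparing the terms linear in $\ell$ gives
$$-u\frac{\partial L}{\partial u}=F\int_{-1}^1\Big(\frac{L^2}4\ph-\ph''\Big)\ph\,dt+2F\Big(\ph'(1)-\frac L2\ph(1)\Big)\ph(1).$$
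An integration by parts gives~\eqref{eq:norm}.
\end{proof}

Next we add points to the left of the boundary. Let $P_\alpha$ be the red point of abscissa $\alpha$, and let $Q_\beta$ be the blue point of abscissa $\beta$. Define
$$E_1(\beta;r,s)=\big\langle v^{k(\omega\cup\{Q_\beta\})}\big\rangle_{r,s},\qquad E_2(\alpha,\beta;r,s)=\big\langle v^{k(\omega\cup\{P_\alpha,Q_\beta\})}\big\rangle_{r,s}.$$

\begin{lemma}\label{lem:E}
If $r-1\leq\beta\leq s\leq r+1$, then
$$E_1(\beta;r,s)=N(r,s)-\nabla_2N(r,\beta)+wN(\beta+1,s)-wN(\beta+1,\beta).$$
If $\alpha\leq r\leq\beta+1$ and $\beta\leq s\leq\alpha+1$, then
$$E_2(\alpha,\beta;r,s)=N(r,s)-\nabla_2N(r,\beta)-\nabla_1N(\alpha,s)+M(\alpha,\beta),$$
where $M(\alpha,\beta):=w\big(N(\beta+1,\alpha+1)-N(\beta+1,\beta)-N(\alpha,\alpha+1)\big)$. Moreover $M=\nabla_1\nabla_2N$.
\end{lemma}

\begin{proof}
We have $-\partial E_1/\partial s=\xi\,\langle v^{k(\omega\cup\{Q_\beta,Q_s\})}\rangle_{r,s}$. The neighbors of $Q_\beta$ are the red points in $(r,\beta+1)$, and all of them are adjacent to $Q_s$. So removing $Q_\beta$ preserves the number of components, unless $Q_\beta$ is isolated. Therefore
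$$\partial E_1/\partial s=\partial_2N(r,s)+w\,\partial_2N(\beta+1,s).$$
The first formula follows by integration, since $E_1(\beta;r,\beta)=-\partial_2N(r,\beta)/\xi$.

Now apply the mirror image of Lemma~\ref{lem:key}, with $I=\ZZ_2$, to the points $P_\alpha$ and $Q_\beta$. After integration it gives
$$E_2-E_1(\beta;r,s)-E_1(\alpha;s,r)+N(r,s)=w\big(N(\beta+1,\alpha+1)-N(r,\alpha+1)-N(\beta+1,s)\big).$$
Together with the first formula, this gives the second. For $(r,s)=(\alpha,\beta)$ we have $E_2=\partial_1\partial_2N/\xi^2$, whence $M=\nabla_1\nabla_2N$.
\end{proof}

\subsection{Folding}
Let $\Phi$ be $B_n$, $C_n$ or $D_n$, and let $q$ be a large prime. All positive systems are related by signed permutations, so they give the same sum in Proposition~\ref{prop:ff}. We use the positive system $\{\alpha\in\Phi\mid\alpha\cdot t<0\}$ and integrate over $t\in[-\frac12,\frac12)^n$. The map~\eqref{eq:change} is also a bijection from $\ZZ\times[-\frac12,\frac12)$ to $\Omega$.

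By Lemma~\ref{lem:adj}, the hyperplanes containing $a\in\FF_q^n$ correspond to adjacencies modulo $q$, as follows.
\begin{itemize}
\item The hyperplane of the root $\pm(e_i-e_j)$ contains $a$ if and only if $(a_i,t_i)$ is adjacent to $(a_j,t_j)$.
\item The hyperplane of the root $\pm(e_i+e_j)$ contains $a$ if and only if $(a_i,t_i)$ is adjacent to $(-a_j,-t_j)$. In type $C$ this includes the case $i=j$.
\item In type $B$, the hyperplane of the root $\pm e_i$ contains $a$ if and only if $(a_i,t_i)$ is adjacent to the red point $P_0$.
\end{itemize}
Changing the sign of a pair $(a_i,t_i)$ does not change $d(a)$. So we can restrict all the points to $\Lambda=(0,q/2)\times\ZZ_2$, at the cost of a factor $2^n$. Up to any given order, this gives
\begin{equation}\label{eq:fold}
\sum_{n\geq0}W_n(q)\frac{x^n}{2^nn!}=\int_\Lambda v^{d(\omega)}d\omega,
\end{equation}
where $W_n$ is the Whitney polynomial of the Linial arrangement of $\Phi$. Here $d(\omega)$ is the dimension of the space of functions $h:\omega\to\FF_q$ which take equal values on adjacent points and satisfy some additional relations at the two ends of $\Lambda$.

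These relations come from the reflections $(y,i)\mapsto(-y,i)$ and $(y,i)\mapsto(q-y,i+1)$. The second one exchanges the colors because $q$ is odd. Let $y$ and $y'$ be the distances from two distinct points $P$ and $P'$ to the end under consideration. The relations are the following.
\begin{itemize}
\item \emph{First end.} We have $h(P)=-h(P')$ if $P,P'$ have different colors and $y+y'<1$. In type $B$, we also have $h(P)=0$ if $P$ is blue and $y<1$.
\item \emph{Second end.} We have $h(P)=-h(P')$ if $P,P'$ have the same color and $y+y'<1$. In type $C$, we also have $h(P)=0$ if $y<1/2$.
\end{itemize}
We call the relations $h(P)=-h(P')$ \emph{negative}.

The weight $v^{d(\omega)}$ is multiplicative over the components of the graph of all the relations, and related points are at distance at most $1$. So the expansion~\eqref{eq:Mayer} applies, and its terms of a given order are modified only near the two ends. Each end therefore multiplies $Z(\Lambda)=\ph(0)^2F^{-q/2}$ by a factor which depends neither on $q$ nor on the other end. Consequently~\eqref{eq:fold} equals $F^{-q/2}$ times the product of the \emph{weights} of the two ends. Here the weight of an end is $\langle v^{d(\omega)}\rangle_{0,0}$, computed with this end placed at $0$ and with no additional relation at the distant boundary.

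By polynomiality we may set $q=-1$. It only remains to show that the first end has weight $X_B$ in type $B$ and $X_D$ otherwise, and that the second end has weight $Y_C$ in type $C$ and $Y_D$ otherwise. Below, $\alpha$ and $\beta$ denote the smallest red and blue abscissas of a configuration (possibly $+\infty$).

\subsection{The first end}
At this end, two points in a negative relation are adjacent, so $h$ vanishes on both. In type $B$ this already follows from the vanishing of $h$ on the neighbors of $P_0$. Hence $d(\omega)=k(\omega\cup\{P_0\})-1$, and the weight is $-\partial_1N(0,0)/(\xi v)=X_B$.

In types $C$ and $D$, a negative relation exists if and only if $\alpha+\beta<1$. In that case all the points in $(0,1)$ belong to one component. Hence $d(\omega)=k(\omega)-[\alpha+\beta<1]$. Moreover,
$$\big\langle v^{k(\omega)}[\alpha+\beta>1]\big\rangle_{0,0}=N(1,0)-\int_0^1\partial_1N(\alpha,1-\alpha)\,d\alpha=\sqrt F\,\big(\ph(1)-\hf L\bph\big).$$
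The weight is therefore $\frac1v\ph(0)+\frac wv\sqrt F\,(\ph(1)-\hf L\bph)=X_D$.

\subsection{The second end}
The configurations with no point in $(0,\frac12)$ have no additional relation, and contribute $N(\frac12,\frac12)$. For the others, let $\mu<\frac12$ be the smallest abscissa. By symmetry we can assume that the leftmost point is the red point $P_\mu$. Every point involved in an additional relation lies before $1-\mu$. Such a point, if distinct from $P_\mu$, is adjacent to $P_\mu$ when it is blue, and is in a negative relation with $P_\mu$ when it is red.

\smallskip
\noindent\emph{Type $C$.} Here $h(P_\mu)=0$. So the additional relations amount to the vanishing of $h$ on the red points before $1-\mu$, that is, on the neighbors of $Q_{-\mu}$. Thus $d(\omega)=k(\omega\cup\{Q_{-\mu}\})-1$, and the weight is
\begin{equation}\label{eq:YC}
N(\hf,\hf)+\frac xv\int_0^{1/2}E_2(\mu,-\mu;\mu,\mu)\,d\mu.
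\end{equation}
By Lemma~\ref{lem:E}, the integrand is
$$-\frac LxF^\mu\ph(0)-\Big(1+\frac Lx\Big)\ph(2\mu)+\frac2x\ph'(2\mu)+w\Big(F\ph(2\mu)-\big(F^{\frac12-\mu}+F^{\frac12+\mu}\big)\ph(1)\Big).$$
Hence~\eqref{eq:YC} equals
$$\frac1v\Big(w\sqrt F\,\ph(0)+(1-wx\eta)\ph(1)+\hf(wxF-x-L)\bph\Big)=Y_C.$$

\smallskip
\noindent\emph{Types $B$ and $D$.} The relations of type $C$ are equivalent to the present ones together with $h(P_\mu)=0$. So $d(\omega)$ is the same as in type $C$, unless there is a solution $h$ with $h(P_\mu)=1$, in which case it is larger by one. We call such a configuration \emph{balanced}. The weight of the end is $Y_C+\frac wvY'$, where $Y'$ is the contribution of the balanced configurations to $\langle v^{d(\omega)}\rangle_{0,0}$. We need to show that $Y'=Y$.

A solution with $h(P_\mu)=1$ equals $1$ on the blue points before $1+\mu$, and $-1$ on the other red points before $1-\mu$. A point of the first kind is adjacent to every point of the second kind, so the two kinds cannot both occur. If there is no point of the second kind, then $\omega$ has no negative relation, since such a relation would join two points of the first kind. If there is no point of the first kind, then in the same way the configuration obtained by replacing $P_\mu$ with its mirror image $Q_{-\mu}$ has no negative relation.

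Conversely, the absence of negative relations before or after this replacement implies that $\omega$ is balanced. In that case $d(\omega)$ is the number of components of the configuration without negative relations. Both versions are free of negative relations exactly when there is no point of either kind.

We must therefore integrate $v^k$ over the configurations in $(-\frac12,\infty)$ which have no negative relation and satisfy $\min(\alpha,\beta)<\frac12$ and $\alpha+\beta>0$, and subtract those counted twice. Such a configuration has at most one point of each color before $\frac12$. Let $T$ be the triangle $\{\alpha<\frac12,\ \beta<\frac12,\ \alpha+\beta>0\}$. Distinguishing the cases of one and two points before $\frac12$, we get
\begin{equation}\label{eq:Y}
Y'=x\int_{-1/2}^{1/2}E_1(\beta;\hf,1-\beta)\,d\beta+\xi^2\iint_TE_2(\alpha,\beta;1-\alpha,1-\beta)\,d\alpha\,d\beta-xv\int_0^{1/2}N(1-\mu,1+\mu)\,d\mu.
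\end{equation}

Let $H_\pm=\int_0^1F^{(1\pm t)/2}\ph(t)\,dt$ and $H=H_+-H_-$. The last term of~\eqref{eq:Y} is $-\xi vF\bph$. By Lemma~\ref{lem:E}, the first term is
$$xH+2\ph(1)-2\sqrt F\,\ph(0)+xw\big(F\bph-\eta\ph(1)\big).$$
For the second term we use Lemma~\ref{lem:E} with $M=(1+L/\xi)N+\partial_1\partial_2N/\xi^2$, the symmetry between $\alpha$ and $\beta$, and the following integrals over $T$:
\begin{align*}
\iint N(1-\alpha,1-\beta)&=\frac2L(F\bph-H_+), & \iint N(\alpha,\beta)&=\frac2L(H_--\bph),\\
\iint N(1-\alpha,\beta)&=\frac HL, & \iint\partial_2N(1-\alpha,\beta)&=H_+-\eta\ph(1),\\
\iint\partial_1\partial_2N(\alpha,\beta)&=\sqrt F\,\ph(0)-\ph(1)-\hf L\bph.
\end{align*}
The second term is thus
$$-\Big(x+\frac{x^2}L\Big)H+(x\eta-1)\ph(1)+\sqrt F\,\ph(0)+\hf\big(x^2\eta-2x-L\big)\bph.$$
Since $H=2\sqrt F\int_0^1\ph(t)\sinh(Lt/2)\,dt$, the three terms add up to $Y$. This completes the proof of Theorem~\ref{thm:BCD}.\qed

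\end{document}
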